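\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\enc}{\mathbf{\Psi}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\rt}{\mathsf{root}}

\begin{document}
\title{Cascade Codes From a Single Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Elyasi and Mohajer on the storage and repair bandwidth achieved by cascade codes. The rows of the message matrix are read as polynomials $M_1,\dots,M_d$ of degree $\mu$ in $d$ noncommuting variables, the first $k$ of which square to zero and anticommute with every variable. The only constraint on the message is $x_1M_1+\dots+x_dM_d=0$. This equation keeps its form under a change of variables that makes any $k$ chosen nodes store the first $k$ rows. Exact repair and data recovery then follow from one comparison of coefficients each, and the parameters follow from counting words. The proof covers all system parameters $(n,k,d)$, all modes $\mu$, and every field with at least $n$ elements, and the repair is helper-independent. We also show that the resulting code is the cascade code itself, written in another basis.
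\end{abstract}

\section{Introduction}
A large storage system loses nodes routinely. It must keep its data readable in the meantime, and it must rebuild each lost node from the surviving ones. Replication makes rebuilding cheap but wastes space. A classical erasure code saves space, but its usual repair procedure downloads the whole file in order to restore one node. Regenerating codes \cite{dimakis} allow the designer to balance these two costs.

\subsection{Problem Formulation and System Model}
Let $1\le k\le d<n$. An $(n,k,d)$ \emph{exact-repair regenerating code} with parameters $(\alpha,\beta,F)$ spreads a file of $F$ symbols of $\Fq$ over $n$ nodes, with $\alpha$ symbols per node, subject to two requirements.
\begin{enumerate}
\item \textbf{Data Recovery:} The contents of any $k$ nodes determine the file.
\item \textbf{Node Repair:} For any node $f$ and any set $\cH$ of $d$ other nodes, each helper $h\in\cH$ can compute $\beta$ symbols from its own content so that these $d\beta$ symbols determine the content of $f$.
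\end{enumerate}
The repair is \emph{helper-independent} if the function applied by $h$ depends on $h$ and $f$, but not on $\cH$.

\subsection{An Overview of the Related Works}
The cut-set bound of \cite{dimakis} gives a trade-off between $\alpha/F$ and $\beta/F$. Its two ends are the minimum bandwidth (MBR) and minimum storage (MSR) points. Exact-repair constructions can be sorted by the part of the curve that they address.

\noindent\textbf{1. The MBR point:} The product-matrix codes of Rashmi, Shah and Kumar \cite{rashmi} attain this point for all $(n,k,d)$.

\noindent\textbf{2. The MSR point:} Product-matrix codes attain this point when $d\ge 2k-2$. Explicit codes for all parameters were given by Ye and Barg \cite{yebarg}.

\noindent\textbf{3. Interior points:} Tian \cite{tian433} showed that the cut-set bound is not tight here. Constructions include layered codes \cite{layered,improved} and, for $k=d$, determinant codes \cite{det,det2}. The cascade codes of Elyasi and Mohajer \cite{cascade} cover all $(n,k,d)$ by linking a tree of determinant codes through injections of symbols. Recent preprints report that their trade-off is optimal among linear codes \cite{linear}, and among all codes when $d=k$ \cite{tiankk} or $k=4$ \cite{k4}. These converse results are not used here.

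The work closest to ours is that of Duursma, Li and Wang \cite{moulin}. Their \emph{moulin codes} attain the cascade parameters through multilinear algebra, and theirs is the simplest earlier proof known to us. The use of an exterior algebra on $k$ generators together with a tensor algebra on $d-k$ generators is due to them, and so is the resulting way of counting the parameters. We claim neither new parameters nor a new family of codes. Our contribution is the proof. We treat their space as an \emph{algebra}, so that all parity checks become one equation, and we use the symmetry of that equation in place of the repair and recovery machinery of \cite{cascade,moulin}.

\subsection{Notation and Terminologies}
We write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. The submatrix of $\enc$ with rows in $\cH$ is $\enc[\cH,:]$. We use the conventions $0^0=1$ and $\max\varnothing=-\infty$, and $\binom{\ell}{m}=0$ unless $0\le m\le \ell$. All algebras are associative, have a unit, and are over $\Fq$.

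\subsection{Paper Organization}
Section~\ref{sec:main} states the theorem. Section~\ref{sec:alg} reviews the algebra that we need, and Section~\ref{sec:code} defines the code. Sections~\ref{sec:repair}, \ref{sec:rec} and~\ref{sec:par} treat repair, recovery and the parameters. Section~\ref{sec:disc} compares the proof with the earlier ones. The Appendix identifies the code with the cascade code. No result from the literature on regenerating codes is assumed.

\section{Main Result}\label{sec:main}
We prove the main theorem of \cite{cascade}, including the field size and the type of repair obtained there.

\begin{thm}[Elyasi and Mohajer]\label{thm:main}
Let $1\le\mu\le k\le d<n$, and let $q\ge n$ be a prime power. There is a linear $(n,k,d)$ exact-repair regenerating code over $\Fq$, with helper-independent repair, whose parameters are
\begin{align}
\begin{split}
\alpha&=\sum_{m=0}^{\mu}(d-k)^{\mu-m}\binom{k}{m},\\
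\beta&=\sum_{m=0}^{\mu}(d-k)^{\mu-m}\binom{k-1}{m-1},\\
F&=k\alpha-\binom{k}{\mu+1}.
\end{split}\label{eq:params}
\end{align}
Moreover, the cascade code of mode $\mu$ is such a code.
\end{thm}

The mode $\mu=1$ gives the MBR point and $\mu=k$ gives the MSR point. The achievability of \eqref{eq:params} is proved in full in Sections~\ref{sec:alg}--\ref{sec:par}. The Appendix is needed only for the last sentence of the theorem.

\section{A Review of Anticommuting Variables}\label{sec:alg}
Let $A$ be the algebra generated by $x_1,\dots,x_d$ subject to
\begin{align}
x_i^2=0,\qquad x_ix_j=-x_jx_i\qquad\text{for } i\in[k],\ j\in[d].\label{eq:rel}
\end{align}
No relation is imposed among $x_{k+1},\dots,x_d$. Thus $A$ is the skew tensor product of an exterior algebra and a free algebra \cite[Ch.~III]{bourbaki}. It is graded, and $A_\ell$ denotes the span of the words of length $\ell$. A \emph{standard word} is a product
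\[
x_{\cI}\,x_{j_1}\cdots x_{j_p},\qquad \cI\subseteq[k],\quad p\ge0,\quad j_1,\dots,j_p\in[k+1:d],
\]
where $x_{\cI}$ is the product of the $x_i$, $i\in\cI$, in increasing order of $i$. By \eqref{eq:rel}, every word is either zero or, up to sign, a standard word in the same letters.

Call a basis $y_1,\dots,y_d$ of $A_1$ \emph{admissible} if $y_1,\dots,y_k$ lie in the span of $x_1,\dots,x_k$. The following elementary fact says that $A$ looks the same in every admissible basis.

\begin{lm}\label{lm:basis}
The standard words of length $\ell$ form a basis of $A_\ell$. Every admissible basis $y_1,\dots,y_d$ also satisfies \eqref{eq:rel}, and the standard words of length $\ell$ in the $y_j$ also form a basis of $A_\ell$.
\end{lm}
\begin{proof}
The standard words span $A$. For their independence it suffices to exhibit an algebra in which \eqref{eq:rel} holds and they are independent. Given a graded algebra $R$, let $a\mapsto\bar a$ be the automorphism that changes the sign in odd degrees. The matrices
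$\left[\begin{smallmatrix}a&0\\ b&\bar a\end{smallmatrix}\right]$ with $a,b\in R$ form a graded algebra $R\oplus xR$, in which $x=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$ has degree one, $x^2=0$, and $ax=x\bar a$. Start with the free algebra on $x_{k+1},\dots,x_d$, and adjoin $x_k,\dots,x_1$ in this way. The result is the required algebra.

By \eqref{eq:rel}, a linear combination of $x_1,\dots,x_k$ squares to zero and anticommutes with all of $A_1$. Hence the $y_j$ satisfy \eqref{eq:rel}. It follows that their standard words of length $\ell$ span $A_\ell$, and there are exactly $\dim A_\ell$ of these words.
\end{proof}

\section{$(n,k,d;\mu)$ Code Construction}\label{sec:code}
As in \cite{rashmi,cascade}, a codeword is the product of an encoder matrix and a message matrix.

\subsection{The Encoder Matrix}
Fix an $n\times d$ matrix $\enc=(\psi_{h,j})$ over $\Fq$ with the two properties used in \cite{cascade}:
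\begin{itemize}
\item[] \textbf{(E1)} any $k$ rows, restricted to the first $k$ columns, form an invertible matrix;
\item[] \textbf{(E2)} any $d$ rows form an invertible matrix.
\end{itemize}
For $q\ge n$ one can take $\psi_{h,j}=\lambda_h^{j-1}$ with distinct $\lambda_1,\dots,\lambda_n\in\Fq$.

\subsection{The Message Matrix}
\begin{defi}\label{def:code}
The \emph{message space} $\cM$ consists of the column vectors $\bM=(M_1,\dots,M_d)^{\mathsf T}$ with entries in $A_\mu$ such that
\begin{align}
x_1M_1+x_2M_2+\dots+x_dM_d=0.\label{eq:code}
\end{align}
Files are identified with elements of $\cM$ by fixing a basis of $\cM$. Node $h\in[n]$ stores
\[
C_h=\sum_{j=1}^d\psi_{h,j}M_j\in A_\mu .
\]
\end{defi}
Listing the coefficients of $M_j$ in row $j$ turns $\bM$ into an ordinary matrix over $\Fq$.

\begin{ex}\label{ex:run}
Let $(k,d;\mu)=(2,3;2)$. The standard words of length two are $x_1x_2$, $x_1x_3$, $x_2x_3$, $x_3^2$. With the columns in this order, the solutions of \eqref{eq:code} are
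\[
\bM=\begin{bmatrix}u_1&u_2&u_3&u_4\\ u_5&u_6&u_7&u_8\\ u_6-u_3&u_4&u_8&0\end{bmatrix},\qquad u_1,\dots,u_8\in\Fq .
\]
Thus $\alpha=4$ and $F=8$.
\end{ex}

\subsection{The Change of Variables}
The next lemma allows us to assume that any $k$ given nodes store the first $k$ rows of the message.

\begin{lm}\label{lm:change}
For any distinct nodes $h_1,\dots,h_k$ there are an invertible $d\times d$ matrix $\bG$ over $\Fq$ and an admissible basis $y_1,\dots,y_d$ such that, for every $\bM\in\cM$, the entries of $\bN=\bG\bM$ satisfy
\begin{align}
y_1N_1+y_2N_2+\dots+y_dN_d=0,\qquad\text{and}\qquad N_i=C_{h_i}\quad\text{for } i\in[k].\label{eq:new}
\end{align}
\end{lm}
\begin{proof}
Let $\bG$ be the identity matrix with its first $k$ rows replaced by rows $h_1,\dots,h_k$ of $\enc$. Then $N_i=C_{h_i}$ for $i\in[k]$. By (E1), $\bG$ is invertible. Its lower-left $(d-k)\times k$ block is zero, and hence so is that of $\bG^{-1}$. Therefore $(y_1,\dots,y_d)=(x_1,\dots,x_d)\bG^{-1}$ is admissible. Finally, $\sum_jy_jN_j=(x_1,\dots,x_d)\bG^{-1}\bG\bM=0$.
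\end{proof}
The same matrix is used in \cite[App.~C]{cascade} to make the encoder semi-systematic. Here we change the variables along with the encoder, so that the code stays the same.

\section{The Exact Repair Property}\label{sec:repair}
For each node $f$, fix in advance a list of $k$ distinct nodes with $h_1=f$, and take $\bG$ and $y_1,\dots,y_d$ from Lemma~\ref{lm:change}. Let $A'_\ell$ be the span of the standard words of length $\ell$ in the $y_j$ that do not contain $y_1$. By Lemma~\ref{lm:basis}, each $c\in A_\ell$ can be written uniquely as
\begin{align}
c=a+y_1b,\qquad a\in A'_\ell,\quad b\in A'_{\ell-1}.\label{eq:split}
\end{align}
Put $\rho_f(c)=b$. This linear map just keeps the coefficients of the words that contain $y_1$.

\begin{prop}\label{prop:repair}
For any set $\cH$ of $d$ helpers, the messages $\rho_f(C_h)\in A'_{\mu-1}$, $h\in\cH$, determine $C_f$.
\end{prop}

\begin{ex}
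In Example~\ref{ex:run}, suppose that nodes $h_1=f$ and $h_2$ store the first two rows of $\bM$, so that $y_j=x_j$. Each helper sends its first two symbols. Three helpers reveal the first two columns of $\bM$, and these determine $u_1,u_2,u_3,u_4$.
\end{ex}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
Write $N_j=a_j+y_1b_j$ as in \eqref{eq:split}. The helpers store $\enc[\cH,:]\bG^{-1}\bN$, so they send $\enc[\cH,:]\bG^{-1}(b_1,\dots,b_d)^{\mathsf T}$. By (E2), this determines $b_1,\dots,b_d$. Since $y_1^2=0$ and $y_jy_1=-y_1y_j$, equation \eqref{eq:new} becomes
\[
\sum_{j\ge2}y_ja_j+y_1\Big(a_1-\sum_{j\ge2}y_jb_j\Big)=0 .
\]
The first sum lies in $A'_{\mu+1}$, and the expression in parentheses lies in $A'_\mu$. By the uniqueness in \eqref{eq:split}, the latter vanishes. Hence
\[
C_f=N_1=y_1b_1+a_1=y_1b_1+y_2b_2+\dots+y_db_d.\qedhere
\]
\end{proof}
The map $\rho_f$ depends only on $f$, so the repair is helper-independent.

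\section{The Data Recovery Property}\label{sec:rec}
\begin{prop}\label{prop:rec}
The contents of any $k$ nodes determine $\bM$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lm:change} to these nodes. They store $N_1,\dots,N_k$, so we know the right-hand side of
\begin{align}
\sum_{j>k}y_jN_j=-\sum_{i\le k}y_iN_i .\label{eq:rec}
\end{align}
Multiplying a standard word by $y_j$, $j>k$, gives
\[
y_j\cdot y_{\cI}\,y_{j_1}\cdots y_{j_p}=(-1)^{|\cI|}\,y_{\cI}\,y_jy_{j_1}\cdots y_{j_p}.
\]
The standard word on the right determines both $j$ and the word that was multiplied. So each coefficient of each $N_j$, $j>k$, is up to sign a coefficient of \eqref{eq:rec}. This gives all of $\bN$, and $\bM=\bG^{-1}\bN$.
\end{proof}

\section{The Code Parameters}\label{sec:par}
Counting standard words according to $m=|\cI|$ gives $\dim A_\ell=\sum_{m=0}^{\ell}(d-k)^{\ell-m}\binom km$.
\begin{itemize}
\item Node storage size: A node stores an element of $A_\mu$, and $\dim A_\mu=\alpha$.
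\item Repair bandwidth: A helper sends one symbol for each standard word of length $\mu$ with $1\in\cI$. There are $\beta$ such words.
\item File size: Every nonempty word has a first letter, so the map $\bM\mapsto\sum_jx_jM_j$ from $(A_\mu)^d$ to $A_{\mu+1}$ is onto. Since $\dim A_{\mu+1}=(d-k)\alpha+\binom{k}{\mu+1}$, its kernel has dimension
\[
\dim\cM=d\alpha-\dim A_{\mu+1}=k\alpha-\binom{k}{\mu+1}=F.
\]
\end{itemize}
With Propositions~\ref{prop:repair} and~\ref{prop:rec}, this proves that \eqref{eq:params} is achievable. Proposition~\ref{prop:same} in the Appendix gives the last sentence of Theorem~\ref{thm:main}.\hfill$\square$

\section{Discussion}\label{sec:disc}
\subsection{The Present Proof vs.\ the Earlier Proofs}
In \cite{cascade}, repair requires a signed cancellation between each segment and its parent. Recovery is a nested induction over segments and columns, and the parameters come from solving a recurrence by the $\mathcal Z$-transform. In \cite{moulin}, the parity checks are built from a cowedge multiplication. Repair rests on a family of coboundary operators and a homotopy identity, the bandwidth on a further lemma about these operators, and recovery on an induction that propagates known symbols through the checks.

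Both proofs handle all nodes in one fixed system of coordinates. Lemma~\ref{lm:change} lets us choose coordinates that suit the nodes at hand. The repair operator then becomes a selection of coefficients, so it needs no identities and its rank is evident. Recovery takes a single step.

\subsection{Multiple Failures}
Suppose that $e\le\min(k,n-d)$ nodes fail and are rebuilt at one location. Apply Lemma~\ref{lm:change} to a list that begins with these nodes. Let each of $d$ helpers send the coefficients of the standard words that contain at least one of $y_1,\dots,y_e$. Permuting the first $k$ letters changes the standard words only by signs and order, so the proof of Proposition~\ref{prop:repair} applies to each failed node. Each helper sends
\[
\sum_{m=0}^{\mu}(d-k)^{\mu-m}\left[\binom km-\binom{k-e}{m}\right]
\]
symbols. This is the bandwidth obtained for moulin codes in \cite{moulin}. By Proposition~\ref{prop:same}, cascade codes attain it too. Their repair after multiple failures was listed as future work in \cite{cascade}.

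\subsection{Future Work}
The present argument leaves the sub-packetization $\alpha$ unchanged. It would be interesting to know whether a smaller algebra, perhaps with less symmetry, can give the same ratios $\alpha/F$ and $\beta/F$.

\appendix[Identification with the Cascade Code]
We recall the definition of the cascade code from \cite[Secs.~III--V]{cascade}, and show that it is Definition~\ref{def:code} in another basis. Only the definition is taken from \cite{cascade}. We abbreviate $\cY\cup\{i\}$ and $\cY\setminus\{i\}$ to $\cY\cup i$ and $\cY\setminus i$, and put $\ind_{\cY}(i)=|\{j\in\cY:j\le i\}|$.

\subsection{The Definition of the Cascade Code}
An \emph{injection pair} is a pair $(s,\cB)$ with $\cB\subseteq[k+1:d]$ and $k<s\le\max\cB$. A \emph{label} $t$ is a finite sequence of injection pairs. The empty sequence is called $\rt$, and $t(s,\cB)$ denotes $t$ with one more pair appended. The \emph{weight} $\|t\|$ is the sum of $|\cB|+1$ over the pairs in $t$, and the \emph{mode} of $t$ is $m_t=\mu-\|t\|$. Signatures and signs are given by
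\[
\sigma_{\rt}(i)=0,\qquad \sigma_{t(s,\cB)}(i)=1+\sigma_t(i)+\ind_{\cB\cup i}(i),\qquad \sgn_t(i,\cY)=(-1)^{\sigma_t(i)+\ind_{\cY}(i)}.
\]

Each label with $m_t\ge0$ has a matrix $\bD^t$, with rows $i\in[d]$ and columns indexed by the $m_t$-subsets $\cJ$ of $[d]$. The position $(i,\cJ)$ is a \emph{parity position} if $i>\max\cJ$. It is \emph{nulled}, and holds zero, if $(i,\cJ)$ is an injection pair. Each remaining position holds its own file symbol, up to sign. The parity positions are filled so that
\[
\sum_{i\in\cY}\sgn_t(i,\cY)\,\bD^t_{i,\cY\setminus i}=0\qquad\text{whenever } |\cY|=m_t+1 .
\]
The segment $\bT^t$ equals $\bD^t$, except for the following \emph{injections}. If $t=t'(s,\cB)$, if $\cY\cap\cB=\varnothing$ with $|\cY|=m_t+1$, and if $i=\max\cY$, then
\[
\bT^t_{i,\cY\setminus i}=\bD^t_{i,\cY\setminus i}-\sgn_{t'}(i,\cY\cup\cB)\,\bD^{t'}_{s,\cY\cup\cB}.
\]
The super message matrix $\bT$ is the concatenation of the segments, and node $h$ stores row $h$ of $\enc\bT$.

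\begin{prop}\label{prop:same}
There is a linear isomorphism from the space of rows indexed by the columns of $\bT$ onto $A_\mu$ which, applied to each of the $d$ rows, maps the set of super message matrices onto $\cM$.
\end{prop}

A linear map applied to each row commutes with left multiplication by $\enc$. So for every encoder matrix satisfying (E1) and (E2), the two codes differ only by a change of basis inside each node. The cascade code therefore has the parameters and properties in Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:same}}
\emph{Step 1: The parity checks.} If $t=t'(s,\cB)$, $\cY\cap\cB=\varnothing$ and $i\in\cY$, then the definition of $\sigma_t$ gives $\sgn_t(i,\cY)=\sgn_{t'}(i,\cY\cup\cB)$. Also, $(s,\cY\cup\cB)$ is not a parity position, so $\bD^{t'}$ and $\bT^{t'}$ agree there. Hence, for all $t$ and $\cY$ with $|\cY|=m_t+1$,
\begin{align}
\sum_{i\in\cY}\sgn_t(i,\cY)\,\bT^t_{i,\cY\setminus i}+\bT^{t'}_{s,\cY\cup\cB}=0,\label{eq:checks}
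\end{align}
where the last term is present only if $t=t'(s,\cB)$ and $\cY\cap\cB=\varnothing$. We include the case $m_t=-1$, $\cY=\varnothing$, in which \eqref{eq:checks} says that a nulled position holds zero. The equations with $\cY\ne\varnothing$ express each parity position, exactly once, in terms of non-parity positions. A solution is therefore determined by its entries in the file positions. Thus the super message matrices are exactly the solutions of \eqref{eq:checks}, and they correspond bijectively to files.

\emph{Step 2: The checks as one equation.} Let $V$ be the graded vector space with basis $[t,\cJ]$, for all labels $t$ and all $\cJ\subseteq[d]$, where $[t,\cJ]$ has degree $\|t\|+|\cJ|$. The basis of $V_\mu$ indexes the columns of $\bT$, and that of $V_{\mu+1}$ indexes the equations \eqref{eq:checks}. Define operators of degree one by
\begin{align}
X_j[t,\cJ]=\sgn_t(j,\cJ\cup j)\,[t,\cJ\cup j]+(-1)^{|\cJ|}\sum_{\cB}[t(j,\cB),\cJ\setminus\cB],\qquad j\in[d].\label{eq:X}
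\end{align}
The first term is omitted if $j\in\cJ$. The sum is over those $\cB\subseteq\cJ$ for which $(j,\cB)$ is an injection pair. Put $\varepsilon_{\rt}=1$ and $\varepsilon_{t(s,\cB)}=(-1)^{m_t}\varepsilon_t$, and identify row $j$ of $\bT$ with
\[
v_j=\sum_{t,\cJ}\varepsilon_t\,\bT^t_{j,\cJ}\,[t,\cJ]\in V_\mu .
\]
The coefficient of $[t,\cY]$ in $\sum_jX_jv_j$ is $\varepsilon_t$ times the left-hand side of \eqref{eq:checks}. So \eqref{eq:checks} is equivalent to $\sum_jX_jv_j=0$.

\emph{Step 3: The $X_j$ satisfy \eqref{eq:rel}.} Let $i\in[k]$. Then $\sigma_t(i)$ is even for every $t$, and the sum in \eqref{eq:X} for $X_i$ is empty. So $X_i$ inserts $i$ into $\cJ$ with the sign $(-1)^{\ind_{\cJ\cup i}(i)}$, or gives zero if $i\in\cJ$. In particular $X_i^2=0$. The operator $X_i$ anticommutes with the first term of $X_j$, $j\neq i$, because exactly one of $i<j$ and $j<i$ holds. It also anticommutes with the second term. Indeed, deleting $\cB\subseteq[k+1:d]$ does not affect the sign of $X_i$, while inserting $i$ keeps the range of $\cB$ and reverses $(-1)^{|\cJ|}$. Hence there is a degree-preserving linear map $\Phi:A\to V$ with
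\[
\Phi(1)=[\rt,\varnothing],\qquad \Phi(x_ja)=X_j\Phi(a).
\]

\emph{Step 4: $\Phi$ is bijective.} Let $V'$ be the span of the $[t,\cJ]$ with $\cJ\subseteq[k+1:d]$. Consider the vectors $X_j[t,\cJ]$ for $j>k$ and $[t,\cJ]\in V'_\ell$.
\begin{itemize}
\item If $j>\max\cJ$, the vector is $\pm[t,\cJ\cup j]$. Every basis vector of $V'_{\ell+1}$ with a nonempty set arises in this way exactly once.
\item If $j\le\max\cJ$, it is $\pm[t(j,\cJ),\varnothing]$ plus terms with nonempty sets. Every basis vector of $V'_{\ell+1}$ with the empty set arises in this way exactly once.
\end{itemize}
Thus $V'_{\ell+1}=\bigoplus_{j>k}X_jV'_\ell$, and each $X_j$, $j>k$, is injective on $V'_\ell$. By induction on $\ell$, the map $\Phi$ takes the words in $x_{k+1},\dots,x_d$ to a basis of $V'$. For $\cI\subseteq[k]$, the product of the $X_i$, $i\in\cI$, sends each $[t,\cJ]\in V'$ to $\pm[t,\cI\cup\cJ]$. So $\Phi$ takes the standard words to a basis of $V$.

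Finally, put $M_j=\Phi^{-1}(v_j)$. Then $\Phi\big(\sum_jx_jM_j\big)=\sum_jX_jv_j$, so \eqref{eq:checks} holds if and only if \eqref{eq:code} does.\hfill$\square$

\end{document}
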